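# Bi-Hamiltonian structure of the N=3 KdV hierarchy and of an infinite family of N=2 hierarchies of α=1 type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N=2$ supersymmetric $\alpha=1$ KdV hierarchy is shown to be the first member of an infinite family of local hierarchies, labelled by an odd order $n$ and by the numbers of additional fermionic and bosonic superfields. For every member a Hamiltonian operator, a compatible symplectic operator and a hereditary recursion operator are constructed in closed form. The Jacobi identities and all Lenard relations are proved. The family contains Yung's $N=3$ KdV hierarchy, whose recursion operator is written out explicitly. The simplest member reproduces the operators of Kersten and Sorin.

## 1 Introduction

The $N=2$ supersymmetric $\alpha=1$ KdV equation was found by Labelle and Mathieu [1] among the Hamiltonian flows on the $N=2$ superconformal algebra, and its Lax pair is due to Popowicz [2]. The other two integrable $N=2$ KdV equations ($\alpha=-2,4$) are bi-Hamiltonian [3] and belong to infinite families of Lax hierarchies. Mathieu's survey [4], by contrast, describes the $\alpha=1$ equation as an isolated point and asks whether it is bi-Hamiltonian. Kersten and Sorin [5, 6] answered this question. They fixed a recursion operator by an Ansatz, verified it by computation, and factorized it as $R=J_2J_0^{-1}$. The Jacobi identity for $J_0$ and its compatibility with $J_2$ are not proved in [5].

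Less is known about the relatives of this equation. Yung's $N=3$ KdV equation [7] is Hamiltonian with respect to the $N=3$ superconformal algebra and reduces to the $\alpha=1$ equation. Krivonos, Pashnev and Popowicz [8] found its Lax operator and extended it to any number of fermionic superfields. These Lax operators are nonlocal reductions of those of the unconstrained GNLS hierarchies [9]. For the unreduced GNLS hierarchies, recursion relations were obtained in [10] and consistency was proved in [11], where the Hamiltonian structures are left open. To our knowledge, no recursion operator or bi-Hamiltonian structure has been given for the $N=3$ hierarchy or its extensions.

In this Letter we construct both for a family which contains all the reduced hierarchies just mentioned, together with analogues of every odd order $n$. The hierarchies with $n\ge3$ appear to be new. No Ansatz is needed, because the symplectic operator is obtained directly from the Lax operator. Two earlier ideas enter the construction. The trace part of our symplectic form is of the type introduced by Krichever and Phong [12]. Our compatibility proof adapts to nonlocal operators the observation of Kersten, Krasil'shchik and Verbovetsky, based on a theorem of Gessler, that invariant bivectors of nondegenerate evolution equations are automatically Hamiltonian [13].

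Section 2 introduces the hierarchies, and Section 3 gives a general criterion for the bi-Hamiltonian property. Section 4 constructs the two operators which the criterion requires. Section 5 contains the main result and the explicit formulae for $n=1$ and for $N=3$. Section 6 is a summary.

## 2 The N=2 supersymmetric hierarchies of α=1 type

### 2.1 Notation

We use the $N=2$ superspace conventions of [5], with $D^2=\bar D^2=0$ and $\{D,\bar D\}=-\partial$. Put $\Delta=[D,\bar D]$ and $\Gamma=\Delta\partial^{-1}$. Then

$$\Gamma^2=1,\qquad D\Gamma=-\Gamma D=D,\qquad \Gamma\bar D=-\bar D\Gamma=\bar D. \tag{1}$$

Nonlocal expressions are understood in the symbolic sense [14]. Let $u^a(z)$ be the component fields. An expression is a formal series, polynomial in $\theta,\bar\theta$, whose part of degree $d$ is
$$\sum c_{a_1\dots a_d}(k_1,\dots,k_d)\,u^{a_1}\cdots u^{a_d}.$$
The momentum $k_i$ stands for $\partial$ acting on the $i$-th factor, and the symbols $c$ are graded-symmetric rational functions. Local expressions have polynomial symbols. Variations and covectors are treated as auxiliary fields.

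Let $\mathcal F_0$ be the space of series without a field-independent term. On it $\partial$ is multiplication by $\sum k_i$ and is invertible. Integration over $z$ restricts symbols to the hyperplane $\sum k_i=0$. This is defined for local expressions and for sums of products of two elements of $\mathcal F_0$, and no other integrands will occur. Substitution, variation and integration by parts, also with $\partial^{-1}$, obey the usual rules. We write $\int$ for $\int dz\,d\theta\,d\bar\theta$.

We consider Grassmann even pseudo-differential operators
$$A=\sum_{j\le j_0}(a_j+\alpha_jD+\bar\alpha_j\bar D+b_j\Delta)\partial^j,$$
where $\partial$ has order $1$ and $D,\bar D$ have order $\frac12$. The parts with $j\ge0$ and $j<0$ are $A_+\in\mathcal A_+$ and $A_-\in\mathcal A_-$. The residue is $\operatorname{res}A=b_{-1}$, and $\operatorname{Tr}A=\int\operatorname{res}A$ is cyclic. Transposition is the graded anti-automorphism which fixes superfields and has $(\partial,D,\bar D)^T=-(\partial,D,\bar D)$. It preserves $\mathcal A_\pm$, and $\Delta^T=\Delta$, $\Gamma^T=-\Gamma$.

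Juxtaposition denotes the operator product. The result of applying $A$ to a superfield is $A[f]$, and $\hat f=\Gamma[f]$. In formulae for superfields, $Df$, $\bar Df$, $\Delta f$ and $f'$ are derivatives of the single factor $f$.

An operator built from finitely many superfields and factors $D,\bar D,\partial^{-1}$ acts on $\mathcal F_0$ with a symbol rational in the momentum of its argument. Its pseudo-differential series is the expansion of that symbol at infinity, so identities between such operators hold in both senses. An operator $P+\sum f\Gamma h$, with $P$ differential and $h\in\mathcal F_0$, also acts on the constant $1$, by setting that momentum to zero.

### 2.2 Operator identities

An element $A\in\mathcal A_-$ equals $(\operatorname{res}A)\Gamma$ up to terms of negative order. Hence

$$\operatorname{res}A^T=-\operatorname{res}A,\qquad (A_-B_-)_+=\operatorname{res}A\,\operatorname{res}B,\qquad \operatorname{res}(A_-B_-)=0. \tag{2}$$

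Thus $\mathcal A_\pm$ are complementary isotropic Lie subalgebras.

If $P$ is differential, $P-P[1]$ lies in the left ideal generated by $D$ and $\bar D$. By (1) and transposition,

$$(Pf\Gamma h)_-=P[f]\,\Gamma h,\qquad (f\Gamma hP)_-=f\,\Gamma\,P^T[h]. \tag{3}$$

For $f\in\mathcal F_0$ we also have (cf. [11])

$$\Gamma f\Gamma=f+\hat f\,\Gamma-\Gamma\hat f. \tag{4}$$

Indeed, $1-\Gamma=-2D\bar D\partial^{-1}$ and $1+\Gamma=-2\bar DD\partial^{-1}$, so $f$ is a sum of a chiral and an antichiral part. If $Df=0$, then $\hat f=-f$ and (4) reads $(1+\Gamma)f(1-\Gamma)=0$, which follows from $DfD=0$. The antichiral case is the same.

Suppose that $A_-=\sum f\Gamma h$ and $B_-=\sum\tilde f\Gamma\tilde h$, with all $h\tilde f\in\mathcal F_0$. Adding the contributions of $A_+B_-$, $A_-B_+$ and $A_-B_-$, we obtain from (3) and (4)

$$(AB)_-=\sum A[\tilde f]\,\Gamma\tilde h+\sum f\,\Gamma\,B^T[h]. \tag{5}$$

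This is the analogue of a familiar formula for the constrained KP hierarchy [15].

Let $\mathfrak o$ be the set of operators with $\Gamma A^T\Gamma=-A$, which is the BKP condition [16] with $\Gamma$ in place of $\partial$. Equivalently, $\Gamma A$ or $A\Gamma$ is self-adjoint. The set $\mathfrak o$ is closed under commutators and odd powers. Moreover,

$$A\in\mathfrak o\ \Longrightarrow\ A_+[1]=0,\quad A_+\Gamma\in\mathcal A_+,\quad A_+\in\mathfrak o. \tag{6}$$

To see this, note that $\operatorname{res}(A\Gamma)=A_+[1]$ by (2) and (3), and that a self-adjoint operator has zero residue. So $A_+\Gamma$ is differential. It differs from the self-adjoint operator $(A\Gamma)_+$ by the function $\operatorname{res}A$, and is therefore self-adjoint.

### 2.3 Lax-pair representation

Fix an odd $n\ge1$ and a multiplet $g=(g_i)$ of $r$ fermionic and $2s$ bosonic superfields. Let $\eta$ be the unit matrix on the fermionic indices and the standard symplectic matrix on the bosonic ones. For such multiplets put
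$$\langle f,h\rangle=\eta^{ij}f_ih_j,\qquad \langle f,\Gamma h\rangle=\eta^{ij}f_i\,\Gamma\,h_j .$$
The first expression is an antisymmetric product. The second is an operator, with $\langle f,\Gamma h\rangle^T=\langle h,\Gamma f\rangle$. Our Lax operator is

$$L=\Gamma M,\qquad M=M^T=\Gamma\partial^n+Q+\langle g,\Gamma g\rangle, \tag{7}$$

where $Q$ is a general self-adjoint differential operator of order at most $n-1$.

At leading order, transposition multiplies $f\partial^j$ and $f\Delta\partial^j$ by $(-1)^j$, and $\psi D\partial^j$ and $\psi\bar D\partial^j$ by $(-1)^{j+1}$. Thus $Q$ contains $n$ bosonic superfields of dimensions $1,\dots,n$ and two fermionic superfields of each dimension $\frac32,\frac72,\dots,n-\frac32$. The multiplet $g$ has dimension $\frac n2$. We denote all these fields by $u$.

Since $L-\partial^n$ has order at most $n-1$, there is a unique root $\mathcal L=L^{1/n}=\partial+U$ with $U$ of order at most $0$. Its coefficients are local. We have $L\in\mathfrak o$, so $-\Gamma\mathcal L^T\Gamma$ is another such root, and hence $\mathcal L\in\mathfrak o$. For odd $p\ge1$ define the flow $\partial_{t_p}u=K_p$ by

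$$\partial_{t_p}M=-P_p^TM-MP_p,\qquad \partial_{t_p}g=-P_p^T[g],\qquad P_p=(\mathcal L^p)_+ . \tag{8}$$

By (3), the two equations agree on $M_-$. By (6), $P_p\in\mathfrak o$, and so

$$\partial_{t_p}L=[P_p,L]=[L,(\mathcal L^p)_-]. \tag{9}$$

The right-hand side has order at most $n-1$. Therefore (8) is a consistent local evolution system for $u$.

Since $\mathcal A_\pm$ are Lie subalgebras, (9) gives in the usual way $\partial_{t_p}P_q-\partial_{t_q}P_p=[P_p,P_q]$, so the flows commute. They conserve the local Hamiltonians
$$H_p=\frac np\operatorname{Tr}\mathcal L^p .$$

For $n=1$ and $r=s=0$ we have $L=\partial+\Gamma J$, the Lax operator of the $\alpha=1$ hierarchy. For $n=1$ and $s=0$ we obtain the fermionic extensions of [8], up to the rescaling $J\to-J$, $g\to ig$. The case $r=1$ is the $N=3$ KdV hierarchy.

## 3 General criterion for a bi-Hamiltonian structure

Consider a local scale-invariant system $\partial_tu=\Lambda(\partial)u+(\text{nonlinear terms})$, where $\partial_t$ has dimension $p\ge2$. Suppose that the matrix $\Lambda(k)$, acting on the component fields, is invertible for $k\ne0$.

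By a *tensor* we mean a functional $\mathcal T(u;w_1,\dots,w_m)$, $m\ge2$, with rational symbols, which is linear in each of the vectors or covectors $w_i$. It is *invariant* if its Lie derivative along the flow vanishes. We claim:

> *An invariant tensor with three or more arguments is zero. An invariant tensor with two arguments is determined by its value at $u=0$.*

Let $d$ be the lowest degree in $u$ that occurs in a nonzero invariant $\mathcal T$, and put $\ell=d+m$. The symbol of this lowest part is a tensor-valued rational function on the hyperplane $k_1+\dots+k_\ell=0$. The degree $d$ part of the invariance condition says that it is annihilated by $\sum_i\Lambda_i(k_i)$. Here $\Lambda_i(k)$ acts on the $i$-th index, as $\Lambda(k)$ for a field or a vector and as $-\Lambda(-k)^T$ for a covector.

By scale invariance, $\Lambda(k)$ is similar to $k^p\Lambda(1)$. The eigenvalues of the sum are therefore $\sum_ic_ik_i^p$, with all $c_i\neq0$. If $\ell\ge3$, none of them vanishes identically on the hyperplane: after elimination of $k_\ell$, the monomial $k_1k_2^{p-1}$ has coefficient $\pm p\,c_\ell$. The symbol would then be zero. Hence $\ell=2$, that is, $m=2$ and $d=0$, which proves both claims.

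Now let $J_2$ and $\Omega$ be invariant skew operators, from covectors to vectors and from vectors to covectors respectively, and let both be invertible at $u=0$. Then they are invertible as formal series. Put $R=J_2\Omega$. The operators $R^k\Omega^{-1}$, $k\in\mathbb Z$, are skew and invariant. Their Schouten brackets and the Nijenhuis torsion of $R$ are invariant tensors with three arguments, so they vanish.

It thus suffices to construct two invariant operators and to check invertibility in the linear approximation.

## 4 Hamiltonian and symplectic operators of the hierarchies

### 4.1 The second Hamiltonian structure

We represent a covector by a pair $(X,\xi)$, where $X=-X^T\in\mathcal A_-$ and $\xi$ is a multiplet. Its value on $\delta u$ is

$$\operatorname{Tr}(X\,\delta Q)+2\int\langle\xi,\delta g\rangle . \tag{10}$$

Define the vector $\delta u=J_2(X,\xi)$ by

$$\delta M=-Y^TM-MY,\qquad \delta g=M[\xi]-Y^T[g],\qquad Y=(XM)_+-\langle\xi,\Gamma g\rangle . \tag{11}$$

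This definition is consistent, for three reasons.

1. Formula (5) gives $(MY)_-=-\langle M[\xi],\Gamma g\rangle+\langle g,\Gamma\,Y^T[g]\rangle$. Adding the transpose, we get $(\delta M)_-=\langle\delta g,\Gamma g\rangle+\langle g,\Gamma\delta g\rangle$, as required.
2. We have $Y=XM-C$ with $C\in\mathcal A_-$, so $\delta M=C^TM+MC$. The terms of order $n$ cancel by (2), and a self-adjoint operator cannot have order $n-\frac12$. Thus $\delta M$ has order at most $n-1$.
3. If $X$ pairs trivially with all $\delta Q$, its skewness forces $X=f\partial^{-n}+(\text{lower order})$. Then $(XM)_+=0$. So (11) depends only on the covector.

Now let $X$ be an arbitrary skew operator. By (3), the functional $\delta u\mapsto\operatorname{Tr}(X\delta M)$ is the covector $X^\flat=(X_-,X_+[g])$. For this covector $Y=(XM)_+-X_+M$, and (11) becomes

$$\delta M=(MX)_+M-M(XM)_+,\qquad \delta g=(MX)_+[g]. \tag{12}$$

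The gradient of $H_p$ is $X^\flat$ with $X=\mathcal L^{p-n}\Gamma$. For this $X$ we have $XM=\mathcal L^p$, so (12) coincides with (8):
$$K_p=J_2\,\frac{\delta H_p}{\delta u}.$$

The first formula in (12) is the Adler map. We use the following algebraic theorem [17]. If an associative algebra with a trace is the direct sum of two isotropic Lie subalgebras, then the Adler map is skew and its bracket satisfies the Jacobi identity on the linear functionals $\operatorname{Tr}(XM)$. The hypothesis holds by (2). Hence $J_2$ is skew and has zero Jacobiator on covectors of the form $X^\flat$.

To pass to all covectors, we show that $\delta u\mapsto\delta M$ is injective on vectors which depend linearly on an auxiliary field. If $\delta M=0$, then $\delta Q=0$. With $y=\delta g$, the coefficients of $\Delta\partial^{-j-1}$ give $\langle y,g^{(j)}\rangle+\langle g,y^{(j)}\rangle=0$ for all $j\ge0$, that is,
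$$\langle y,(\lambda-\partial)^{-1}[g]\rangle+\langle g,(\lambda-\partial)^{-1}[y]\rangle=0 .$$
The poles in $\lambda$ of the first term lie at the momenta of single factors $g$. Those of the second term involve the momentum of the auxiliary field. So the residues of the first term vanish, and $y=0$.

Consequently, a tensor vanishes identically if it vanishes when one covector argument is restricted to the $X^\flat$. We apply this to each argument in turn, first to the symmetric part of $J_2$ and then to its Jacobiator. It follows that *$J_2$ is a Hamiltonian operator*. It is therefore invariant under its Hamiltonian flows (8).

### 4.2 The symplectic form

For a variation $\delta$, define an operator $\Theta$ with coefficients in $\mathcal F_0$ by

$$\delta\mathcal L=[\Theta,\mathcal L],\qquad\text{that is,}\qquad \Theta'=[\Theta,U]-\delta U, \tag{13}$$

where the prime differentiates the coefficients. Iteration in the degree gives a unique solution, of order at most $0$. Since $-\Gamma\Theta^T\Gamma$ is also a solution, $\Theta\in\mathfrak o$. Then (6) shows that $\Theta\in\mathcal A_-$.

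Put $a=M[1]$ and $\gamma=M[\hat g]$. We define the two-form $\omega=\beta-\kappa$ by

$$\begin{aligned}
\beta(\delta_1,\delta_2)&=\int\Big(\delta_1\hat a\;\delta_2a+\langle\delta_1\hat\gamma,\delta_2g\rangle-\langle\delta_1\hat g,\delta_2\gamma\rangle\Big),\\
\kappa(\delta_1,\delta_2)&=\tfrac12\operatorname{Tr}\big(L^2[\Theta_1,\Theta_2]\big).
\end{aligned}\tag{14}$$

The operator $\Omega$ is defined by requiring that the covector $\Omega\,\delta_1u$ take the value $\omega(\delta_1,\delta_2)$ on $\delta_2u$.

*The form $\omega$ is closed.* Indeed, $\beta$ is the pull-back of a constant skew form under $u\mapsto(a,\gamma,g)$. For commuting variations, uniqueness in (13) gives $\delta_1\Theta_2-\delta_2\Theta_1=[\Theta_1,\Theta_2]$. Hence
$$2\sum_{\rm cyc}\delta_1\kappa(\delta_2,\delta_3)=\sum_{\rm cyc}\operatorname{Tr}\Big([\Theta_1,L^2][\Theta_2,\Theta_3]+L^2\big[[\Theta_1,\Theta_2],\Theta_3\big]\Big).$$
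Both sums vanish, by cyclicity of the trace and the Jacobi identity for commutators.

The map $A\mapsto\Gamma A^T\Gamma$ reverses products and changes the sign of the trace. So for $A\in\mathfrak o$ we have $\frac12\operatorname{Tr}(A\,\delta(L^2))=\operatorname{Tr}(AL\,\delta L)$. In particular,

$$\kappa(\delta_1,\delta_2)=\tfrac12\operatorname{Tr}\big(\Theta_1\,\delta_2(L^2)\big)=\operatorname{Tr}(\Theta_1L\,\delta_2L). \tag{15}$$

*The formula for $\Omega$ is finite.* Only the terms of $\Theta$ of order at least $1-2n$ contribute to (15). Write $U=J\Gamma+\dots$, with $J=\operatorname{res}\mathcal L$. The operator $\Gamma$ commutes with the monomials $\partial^j,\Delta\partial^j$ and anticommutes with $D\partial^j,\bar D\partial^j$. So (13) determines these terms one after another, by inverting $\partial$ at integer orders and $\partial\pm2J$ at half-integer orders. Thus $\Omega$ is a finite combination of differential operators, the inverses $\partial^{-1}$ and $(\partial\pm2J)^{-1}$, and the factors $\hat g_i$ and $\Gamma[g_i\hat g_j]$.

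### 4.3 Lenard relations

We now prove that, for every odd $p$,

$$\Omega K_p=\frac{\delta H_{p+2n}}{\delta u}. \tag{16}$$

Write $t=t_p$ and $P=P_p$. By (6), $B=P\Gamma$ is a self-adjoint differential operator, and $-P^T=\Gamma B$. From (8) and $P[1]=0$ we find that $\partial_t\hat g=P[\hat g]$, and then that each of $f=a,\gamma,g$ satisfies $\partial_tf=-P^T[f]$. Equivalently, $\partial_t\hat f=B[f]$.

Next, two applications of (5) give
$$\begin{aligned}
(\delta L)_-&=\Gamma\,\delta a+\langle\delta\hat g,\Gamma g\rangle+\langle\hat g,\Gamma\delta g\rangle,\\
(M\delta L)_-&=a\,\Gamma\,\delta a+\langle M[\delta\hat g],\Gamma g\rangle+\langle\gamma,\Gamma\delta g\rangle-\langle g,\Gamma\,\delta M[\hat g]\rangle .
\end{aligned}$$
Multiply the second line by $B$ and take the trace with the help of (3). Using $\delta\gamma=M[\delta\hat g]+\delta M[\hat g]$, we obtain

$$\operatorname{Tr}(PL\,\delta L)=\int\Big(B[a]\,\delta a+\langle B[\gamma],\delta g\rangle-\langle B[g],\delta\gamma\rangle\Big)=\beta(\partial_t,\delta). \tag{17}$$

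By (9), the solution of (13) for $\partial_t$ is $\Theta=P-\mathcal L^p$. So (15) and (17) give
$$\kappa(\partial_t,\delta)=\beta(\partial_t,\delta)-\tfrac12\operatorname{Tr}\big(\mathcal L^p\,\delta(\mathcal L^{2n})\big)=\beta(\partial_t,\delta)-\delta H_{p+2n},$$
which is (16). Since $\omega$ is closed and its contraction with $K_p$ is exact, $\omega$ is invariant under all the flows (8).

## 5 Recursion operator and bi-Hamiltonian structure

### 5.1 The general case

We apply Section 3 to the flow $t_p$ with $p=2n+1$. Its linear part $\Lambda$ acts separately on $g$ and on $Q$, and on $g$ it is $\partial^p$.

Suppose that $\Lambda$ annihilates a plane wave $\delta Q\propto e^{kz}$, $k\neq0$. At $u=0$, equation (13) gives $[\Theta,\partial^n]=\Gamma\delta Q$. For any operator $A$ with coefficients proportional to $e^{kz}$,
$$[A,\partial^j]=A\,q_j(\partial),\qquad q_j(x)=x^j-(x+k)^j .$$
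By (9), the linearized flow is $[\partial^n,[\Theta,\partial^p]_-]$. Its vanishing means that $\Theta\,q_p(\partial)$ is differential. The operator $\Theta\,(\partial+k)q_n(\partial)=\Delta\,\delta Q$ is differential as well.

The polynomials $q_p$ and $(x+k)q_n$ are coprime. Indeed, $q_p(-k)\ne0$, and at a common root of $q_p$ and $q_n$ the ratio $(x+k)/x$ would equal $1$, because $\gcd(p,n)=1$. Hence $\Theta$ is differential. But $\Theta\in\mathcal A_-$, so $\Theta=0$ and $\delta Q=0$. Thus $\Lambda(k)$ is invertible.

Finally, $J_2\Omega K_1=K_{2n+1}$ by (16), and $K_1=u'$. The linear part of this equation is $(J_2\Omega)|_{u=0}\,\partial=\Lambda$. So both $J_2$ and $\Omega$ are invertible at $u=0$, and all hypotheses of Section 3 hold. This proves the main result.

> *For every odd $n$ and all $r,s\ge0$, let $J_2$ and $\Omega$ be given by (11) and (14), and put $R=J_2\Omega$ and $J_0=\Omega^{-1}$. Then $J_{2k}=R^kJ_0$, $k\in\mathbb Z$, are pairwise compatible Hamiltonian operators. The operator $R$ is hereditary and is a recursion operator for every flow (8). For all odd $p\ge1$,*
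> $$K_p=J_2\frac{\delta H_p}{\delta u}=J_0\frac{\delta H_{p+2n}}{\delta u},\qquad RK_p=K_{p+2n}. \tag{18}$$
> *Any recursion operator of the flow $t_{2n+1}$ which has rational symbols and agrees with $R$ at $u=0$ is equal to $R$.*

### 5.2 The hierarchies with n=1

Let $n=1$ and $s=0$, so that $M=\Delta+J+g_i\Gamma g_i$. Put $e=D\partial^{-1}$ and $\bar e=\bar D\partial^{-1}$. Dots will denote terms of order below $-1$. Besides (1), we need the rules

$$\begin{gathered}
\Gamma f=f\Gamma+2(-1)^{|f|}\big((Df)\bar e-(\bar Df)e\big)+\big((\Delta f)-f'\Gamma\big)\partial^{-1}+\dots,\\
ef=(-1)^{|f|}fe+(Df)\partial^{-1}+\dots,\qquad \bar ef=(-1)^{|f|}f\bar e+(\bar Df)\partial^{-1}+\dots,\\
2e\bar e=(\Gamma-1)\partial^{-1},\qquad 2\bar ee=-(\Gamma+1)\partial^{-1}.
\end{gathered}\tag{19}$$

For two operators of the form $A=b\Gamma+\psi e+\bar\psi\bar e+(w+\tilde w\Gamma)\partial^{-1}+\dots$, these rules give the following coefficients of $A_1A_2-b_1b_2$:
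$$\begin{aligned}
e:\quad& b_2\psi_1-b_1\psi_2-2b_1\bar Db_2,\\
\bar e:\quad& b_1\bar\psi_2-b_2\bar\psi_1-2b_1Db_2,\\
\partial^{-1}:\quad& b_1(D\psi_2-\bar D\bar\psi_2-b_2'+\tilde w_2)+b_2\tilde w_1+\tfrac12(\psi_1\bar\psi_2+\bar\psi_1\psi_2),\\
\Gamma\partial^{-1}:\quad& b_1(\Delta b_2+D\psi_2+\bar D\bar\psi_2+w_2)+b_2w_1+\psi_1Db_2+\bar\psi_1\bar Db_2+\tfrac12(\bar\psi_1\psi_2-\psi_1\bar\psi_2).
\end{aligned}$$

The coefficient $\tilde w$ drops out of what follows. We write $A=(b,\sigma,\bar\sigma,c)$, where
$$\psi=-\bar\sigma-\bar Db,\qquad \bar\psi=\sigma+Db,\qquad w=c+\tfrac12(D\bar\sigma-\bar D\sigma).$$
In these coordinates

$$[A_1,A_2]=\big(0,\ 2b_1\sigma_2-2b_2\sigma_1,\ 2b_2\bar\sigma_1-2b_1\bar\sigma_2,\ -\sigma_1\bar\sigma_2-\bar\sigma_1\sigma_2-Db_1\bar Db_2-\bar Db_1Db_2\big), \tag{20}$$

$$\operatorname{Tr}(A_1A_2\partial)=\int\Big(b_1c_2+b_2c_1-\tfrac12b_1\Delta b_2+\tfrac12(\bar\sigma_1\sigma_2-\sigma_1\bar\sigma_2)\Big). \tag{21}$$

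The same rules, applied to $U=\Gamma J+\Gamma g_i\Gamma g_i$, give $U=(J,S,\bar S,\tfrac12\Delta J+2\tau)$ with
$$S=DJ-2g_iDg_i,\qquad \bar S=\bar DJ+2g_i\bar Dg_i,\qquad \tau=Dg_i\,\bar Dg_i .$$

Write $v=\delta J$ and $-\Theta=(\phi,\chi,\bar\chi,c)$. By (20), equation (13) becomes

$$\phi=\partial^{-1}v,\qquad \chi=(\partial+2J)^{-1}[\delta S+2\phi S],\qquad \bar\chi=(\partial-2J)^{-1}[\delta\bar S-2\phi\bar S], \tag{22}$$

together with $(c+J\phi)'=\mathcal J[\phi]+2\delta\tau+S\bar\chi+\bar S\chi$. Here
$$\mathcal J[f]=\tfrac12\Delta f'+(Jf)'+\bar DJ\,Df+DJ\,\bar Df$$
is the Hamiltonian operator of the $N=2$ superconformal algebra. Now (15) and (21) give

$$\omega=\beta+\int\Big(v_2(c_1+J\phi_1)+2\phi_1\delta_2\tau+\tfrac12(\delta_2\bar S\,\chi_1-\delta_2S\,\bar\chi_1)\Big). \tag{23}$$

Introduce the densities $\mathcal I=e^{2\partial^{-1}J}S$ and $\bar{\mathcal I}=e^{-2\partial^{-1}J}\bar S$. Then (22) gives $\chi=e^{-2\partial^{-1}J}\partial^{-1}\delta\mathcal I$ and $\bar\chi=e^{2\partial^{-1}J}\partial^{-1}\delta\bar{\mathcal I}$. Integrating the first term of (23) by parts, we find

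$$\omega=\beta+\int\Big(-\phi_2\mathcal J[\phi_1]+2\phi_1\delta_2\tau-2\phi_2\delta_1\tau+\tfrac12\delta_2\bar{\mathcal I}\,\partial^{-1}\delta_1\mathcal I-\tfrac12\delta_2\mathcal I\,\partial^{-1}\delta_1\bar{\mathcal I}\Big). \tag{24}$$

For $g=0$ we have $\beta=\int\hat v_1v_2$. If $F$ and $\bar F$ denote the Fréchet derivatives of $\mathcal I$ and $\bar{\mathcal I}$, formula (24) reads
$$\Omega=\Gamma+\partial^{-1}\mathcal J\partial^{-1}+\tfrac12\bar F^T\partial^{-1}F-\tfrac12F^T\partial^{-1}\bar F .$$
This is exactly the operator $J_0^{-1}$ of [5]. Its closedness and its compatibility with $\mathcal J$ are thus special cases of Section 5.1.

### 5.3 The N=3 KdV hierarchy

Let $g$ now be a single fermionic superfield. From $H_3=\operatorname{Tr}(\partial^2U+U^2\partial+\frac13U^3)$ and (21) we get
$$H_3=\int\Big(J\Delta J+\tfrac13J^3-g\Delta g'+2Jgg'+8J\,Dg\,\bar Dg\Big).$$
Up to a constant factor, this is the $N=3$ KdV Hamiltonian as given in [8].

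Take $X=\frac12(f\Gamma+\Gamma f)$, so that the pairing (10) is $\int(f\,\delta J+2\xi\,\delta g)$. By (19),
$$(XM)_+=V-\tfrac12f',\qquad V=-V^T=f\partial-(Df)\bar D-(\bar Df)D .$$
The operator $V$ preserves chiral and antichiral superfields, so it commutes with $\Gamma$ and $[V,g\Gamma g]\in\mathcal A_-$. The differential part of $\delta M$ in (11) is a function, and is found by applying it to $1$. The two nonlocal terms in $\delta g$ cancel. The result is

$$J_2\begin{pmatrix}f\\ \xi\end{pmatrix}=\begin{pmatrix}\mathcal J[f]+(\xi g)'+2(D\xi\,\bar Dg+\bar D\xi\,Dg)\\[2pt] \Delta\xi+J\xi+fg'+\frac12f'g-Df\,\bar Dg-\bar Df\,Dg\end{pmatrix}, \tag{25}$$

which is the $N=3$ superconformal algebra.

It remains to simplify $\beta$. Put $x=\delta_1g$ and $y=\delta_2g$. Then
$$\beta=\int(\delta_1\hat a\,\delta_2a+\hat y\,\delta_1\gamma-\hat x\,\delta_2\gamma),\qquad a=J+g\hat g,\qquad \gamma=g'+J\hat g+g\,\Gamma[g\hat g].$$
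We use (4) in the form

$$\Gamma[f\hat h+\hat fh]=\hat f\hat h+fh, \tag{26}$$

and sort the terms of $\beta$ by their degree in $g$.

The terms of degree zero give $\int\big(\hat v_1v_2+2\hat y(x'+J\hat x)\big)$. Those of degree one are $\int\big(\hat v_1(y\hat g+g\hat y)+v_1\hat y\hat g\big)-(1\leftrightarrow2)$. By (26), this integral equals $\int(2\hat v_1g\hat y+v_1gy)$.

After integration by parts, the terms of degree two are
$$\int\Big(\Gamma[x\hat g]\,y\hat g-\Gamma[g\hat x]\,g\hat y-(x\hat y+\hat xy)\,\Gamma[g\hat g]\Big).$$
By (26), $\Gamma[x\hat g]=\Gamma[g\hat x]+\hat x\hat g+xg$, and likewise for $y$. Using both relations, the first two terms give $-\int(xy+\hat x\hat y)g\hat g$. By (26) again, the third gives the opposite. Therefore
$$\beta=\int\Big(\hat v_1v_2+2\hat y(x'+J\hat x)+2g(\hat v_1\hat y-\hat v_2\hat x)+g(v_1y-v_2x)\Big).$$

We insert this into (23) and collect the coefficients of $v_2$ and $2y$. This gives $\Omega(v,x)=(f,\xi)$ with

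$$\begin{aligned}
f&=\Gamma[v+2g\hat x]-gx+\tfrac12(D\bar\chi-\bar D\chi)+\partial^{-1}\big[\mathcal J[\phi]+2\delta\tau+S\bar\chi+\bar S\chi\big],\\
\xi&=\Delta x+\Gamma[J\hat x-g\hat v]+\tfrac12g(v+D\bar\chi+\bar D\chi)+\phi g'-(D\phi+\chi)\bar Dg-(\bar D\phi+\bar\chi)Dg .
\end{aligned}\tag{27}$$

Here $\phi,\chi,\bar\chi$ are given by (22), with $\delta J=v$ and $\delta g=x$.

*The recursion operator of the $N=3$ KdV hierarchy is the composition of (27) and (25).* All its coefficients are local, and the only inverses which occur are $\partial^{-1}$ and $(\partial\pm2J)^{-1}$. As an illustration, take $(v,x)=(J',g')$, so that $\phi=J$, $\chi=S$ and $\bar\chi=\bar S$. Then (27) gives $f=2\Delta J+J^2+2gg'+8\tau=\delta H_3/\delta J$, in agreement with (16).

## 6 Summary

We have embedded the $N=2$ $\alpha=1$ KdV hierarchy in the family (7)–(8) of local commuting hierarchies of arbitrary odd order, with any number of additional fermions and boson pairs. For every member we have constructed the Hamiltonian operator (11) and the symplectic form (14). We have proved their compatibility, the hereditary property of the recursion operator and the Lenard relations (18). For $n=1$ the symplectic form reduces to (24), which covers the fermionic extensions of [8] and contains the result of [5]. For Yung's $N=3$ KdV hierarchy the two operators are (25) and (27).

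All these statements are algebraic identities in the sense of Section 2.1. As in [5], $J_0$ is given through its inverse. The different, $SO(3)$-invariant $N=3$ equation of [18] is not treated here.
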